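\documentclass[11pt,letterpaper]{article}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\s}{\mathbf{s}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cepicir}{\textsf{C-EPIC-IR}}
\newcommand{\cepic}{\textsf{C-EPIC}}
\newcommand{\epir}{\textsf{EPIR}}
\newcommand{\epbb}{\textsf{EPBB}}
\newcommand{\MGVA}{\textsf{M-GVA}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SW}{\mathsf{SW}}

\begin{document}

\title{Cursed yet Simply Satisfied Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small\it ``Everybody has won, and all must have prizes.''}

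\hspace{2cm}{\tiny --- Lewis Carroll}
\end{quote}

\begin{abstract}
Bidders who suffer from the winner's curse may agree to pay more than an item is worth. Chen, Eden and Wang [ITCS'22] studied deterministic anonymous auctions that protect such bidders from loss. Their central theorem says that, under a monotonicity condition on the curse, such an auction is ex-post budget-balanced exactly when it never pays a bidder. They deduce that a masked Vickrey auction maximizes welfare, and they show that for concave-sum valuations it asymptotically secures half of the first-best welfare.

We give much shorter proofs of these results, under weaker hypotheses. The budget-balance theorem follows by inspecting one signal profile, at which a bidder ties with her strongest rival. It needs no payment identity, no induction and no monotonicity condition. The welfare guarantee follows by comparing all the relevant quantities with one number. It needs no order statistics, no correlation inequality and no single-crossing. We also recover the revenue-optimal auction without virtual values.
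\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose Alice and Bob play the wallet game of \citet{klemperer}. Each holds a private amount, independent and uniform between \$0 and \$100, and the prize is the sum of the two. Both are na\"ive, and put the other's wallet at \$50 whatever the other bids. The seller would like the fuller wallet to win, and would like nobody to lose money. Say Bob holds \$20. For Alice to want to win exactly when she holds more than \$20, winning must cost her \$70 more than losing. But if she holds barely more than \$20, the prize is worth barely more than \$40. So the seller must hand her at least \$30 when she loses. Can the seller afford this? Suppose Alice also holds exactly \$20. A deterministic rule that treats the players alike cannot pick a winner. The seller then collects nothing, and owes at least \$60.

Alice and Bob are \emph{cursed} in the sense of \citet{ER}. The seller's problem was posed by \citet{CEW}, henceforth CEW.\footnote{We use the statement numbers of the arXiv version of CEW.} They ask for auctions that are truthful for the values the agents perceive, individually rational for the values the agents really have, and ex-post budget-balanced (\epbb). In this paper we show that the tie above is all one needs to prove their characterization of these auctions, and that their welfare guarantee has a comparably short proof.

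\subsection{Our Results}

We work in the model of CEW and use none of their lemmas. The main theorem, on which their solution of the welfare problem rests, is their Theorem~22 (see Theorem~\ref{thm:npt}).

\vspace{3mm}
\noindent\textbf{Theorem (Budget balance).} The \epbb\ mechanisms are precisely those in which a zero report pays and receives nothing. In such a mechanism no agent is ever paid.
\vspace{3mm}

The original proof starts from the payment identity, computes the least subsidy that protects an agent, and establishes two structural lemmas about thresholds. It then zeroes out the signals one at a time, and uses a \emph{cursedness-monotonicity} assumption to keep a subsidy alive until a deficit appears. Our proof goes straight from the definitions to a deficit at one profile, and the assumption is not needed. Consequently it can also be dropped from their Proposition~23, which concerns the masked generalized Vickrey auction \MGVA\ (see Proposition~\ref{prop:opt}).

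\vspace{3mm}
\noindent\textbf{Proposition (Optimality of masking).} For cursed agents, \MGVA\ maximizes welfare subject to \epbb, without cursedness-monotonicity, single-crossing or independence.
\vspace{3mm}

We next turn to the quantitative conclusion of CEW, their Theorem~25 (see Theorem~\ref{thm:half}).

\vspace{3mm}
\noindent\textbf{Theorem (Half of the welfare).} With i.i.d.\ signals and concave-sum valuations, \MGVA\ obtains at least a $\frac12-o(1)$ fraction of the first-best welfare, with or without single-crossing.
\vspace{3mm}

CEW use Jensen's inequality and the central limit theorem to find an event of probability about $\frac12$ on which the item is sold. We keep these two ingredients. Most of their proof goes into showing that conditioning on the event does not lower the expected welfare, by an induction over order statistics that uses stochastic dominance and a lemma on conditional expectations.\footnote{This is their Lemma~26. It asserts that $\E[q(\z)\mid\sum_j z_j\ge d]\ge\E[q(\z)\mid\sum_{j\ne i}z_j\ge d-b]$ for non-decreasing $q$ and possibly correlated $z_j\le b$, which is false in that generality. Take $i=1$, $b=d=1$, $q(\z)=z_2$, and $\z$ equally likely to be $(0.9,0.2)$ or $(0.1,0.8)$. The two sides are $0.2$ and $0.5$, and a small perturbation gives full support.} We eliminate that part. After the event is shifted by a constant, the winner's value at \emph{each} profile in it is already at least the \emph{expected} first-best welfare, and the shift does not affect the limiting probability.

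For completeness we also derive the remaining theorem of CEW, on revenue, in a few lines (Theorem~\ref{thm:rev}). A reader interested only in the two theorems above can go from Section~\ref{sec:model} directly to Section~\ref{sec:welfare}.

\section{Related work}

The closest work is that of CEW. The model, the mechanisms and the original statements are theirs, and we know of no other proofs of their theorems. The remark that a subsidy cannot be financed at a profile without a winner is also theirs, and drives their Lemmas~19 and~20. In the latter they apply it when two of an agent's \emph{rivals} happen to tie. What we add is that the agent can always create such a profile herself, without changing her subsidy.

Interdependent values go back to \citet{MW}, and cursed equilibrium to \citet{ER}. The description of truthful auctions by thresholds and prices is standard \citep{myerson,RTC}. Lemma~\ref{lem:threshold} is a version of it that includes the subsidy bound of CEW, and we prove it directly. \citet{BBM} design auctions that counter the winner's curse under interim constraints, and \citet{feldman} gives recent prior-free welfare guarantees for rational bidders.

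With private values, paying losers without running a deficit is the subject of the literature on redistribution \citep{bailey,cavallo}. Testing the no-deficit constraint at profiles with equal bids is a familiar device there; see, e.g., \citet{GMAC}. Those mechanisms break ties and sell the item, as is also permitted by the anonymity in welfare of \citet{AS}. The anonymity notion of CEW does not permit this.

Finally, the conditioning step of CEW could be replaced by the inequality of \citet{harris}, which says that non-decreasing functions of independent variables are non-negatively correlated. That would move an induction into a citation. Our proof of Theorem~\ref{thm:half} has no conditioning step.

\section{Model}\label{sec:model}

One item is offered to $n\ge2$ agents. Agent $i$ has a private signal $s_i\in S=[0,\bar s]$, and we write $s^*_{-i}=\max_{j\ne i}s_j$. The profile $\s$ has a continuous, positive, symmetric density $f$ on $S^n$ that is affiliated, meaning $f(\s\vee\s')f(\s\wedge\s')\ge f(\s)f(\s')$. The value $v_i(\s)\ge0$ is continuous, non-decreasing in every signal, and strictly increasing in $s_i$. It is the same function, for every $i$, of $s_i$ and the unordered list of the other signals.

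A deterministic mechanism maps reports, measurably, to payments $p_i\in\mathbb R$ and allocations $x_i\in\{0,1\}$ with $\sum_i x_i\le1$. A negative payment is a \emph{positive transfer} to the agent. The mechanism is \emph{anonymous} if $x_i(\s)=x_j(\z)$ and $p_i(\s)=p_j(\z)$ whenever $\z$ is a permutation of $\s$ and $s_i=z_j$. Its \emph{welfare} is $\E[\sum_i x_i(\s)v_i(\s)]$, and the first-best welfare is $\OPT=\E[\max_i v_i(\s)]$. We retain the two standing assumptions that CEW place on mechanisms.

\begin{assumption}\label{as:zero}
An agent who reports $0$ loses.
\end{assumption}

\begin{assumption}\label{as:tie}
If two or more agents share the highest report, everybody loses.
\end{assumption}

\subsection{Cursed Agents and Incentive Properties}

Fix $\chi\in[0,1]$. A $\chi$-cursed agent facing truthful reports $\s_{-i}$ gives weight $1-\chi$ to their being the real signals, and weight $\chi$ to the real signals being a fresh draw from $f(\cdot\mid s_i)$. The outcome depends only on the reports. Hence her perceived utility from reporting $b$ is $x_i(b,\s_{-i})v_i^\chi(\s)-p_i(b,\s_{-i})$, where
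\[
v_i^\chi(\s)=(1-\chi)v_i(\s)+\chi w(s_i),\qquad w(t)=\E[v_i(\s)\mid s_i=t].
\]
The following properties are required to hold for all $i$, $\s$ and $b$:
\begin{align*}
\cepic:\quad& x_i(\s)v_i^\chi(\s)-p_i(\s)\ \ge\ x_i(b,\s_{-i})v_i^\chi(\s)-p_i(b,\s_{-i}),\\
\epir:\quad& x_i(\s)v_i(\s)-p_i(\s)\ \ge\ 0,\\
\epbb:\quad& \textstyle\sum_j p_j(\s)\ \ge\ 0.
\end{align*}
A \cepic\ mechanism is \cepicir\ if the left side of the first line is always non-negative.

\begin{definition}
A mechanism is \emph{admissible} if it is deterministic, anonymous, \cepicir\ and \epir.
\end{definition}

\section{Preliminaries}\label{sec:prelim}

This section records the usual threshold description of truthful mechanisms. It is not used in the proofs of Theorems~\ref{thm:npt} and~\ref{thm:half}. When $i$ and $\s_{-i}$ are fixed, we abbreviate $v(t)=v_i(t,\s_{-i})$ and $v^\chi(t)=v_i^\chi(t,\s_{-i})$. The function $w$ is continuous and strictly increasing, and therefore so is $v^\chi$.\footnote{Continuity holds because $f$ and $v_i$ are continuous on a compact set and $f>0$. Monotonicity is clear for independent signals. For affiliated signals, $\E[\psi(\s_{-i})\mid s_i=t]$ is non-decreasing in $t$ whenever $\psi$ is non-decreasing \citep[Theorem~5]{MW}. Thus $t<t'$ gives $w(t)\le\E[v_i(t,\s_{-i})\mid s_i=t']<w(t')$.}

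\begin{lemma}\label{lem:threshold}
(a) Fix an admissible mechanism, $i$ and $\s_{-i}$. Agent $i$ loses with every report up to $s^*_{-i}$, and pays the same amount $a\le0$ with every losing report. If she has winning reports and $t$ is their infimum, then she wins with every report above $t$, pays $a+v^\chi(t)$ when she wins, and
\begin{equation}\label{eq:subsidy}
a\ \le\ v(t)-v^\chi(t)\ =\ \chi\,\big(v(t)-w(t)\big).
\end{equation}
(b) Conversely, let $t\in[s^*_{-i},\bar s]$ and $a\le0$ be symmetric measurable functions of $\s_{-i}$, the same for all $i$, that satisfy \eqref{eq:subsidy} whenever $t<\bar s$. Then $x_i=\mathbf 1[s_i>t]$ and $p_i=a+x_iv^\chi(t)$ define an admissible mechanism.
\end{lemma}

\begin{proof}
(a) By \cepic, reports with the same allocation have the same payment. The report $s^*_{-i}$ loses, since otherwise anonymity would also give the item to the rival it ties with. The losing payment $a$ is at most $0$ by \epir. Suppose some report wins, with payment $a+q$. By \cepic, $v^\chi\le q$ at losing signals and $v^\chi\ge q$ at winning signals. As $v^\chi$ is strictly increasing, all losing signals lie below all winning ones, and by continuity $q=v^\chi(t)$. Finally, \epir\ gives $a+q\le v(y)$ for every winning $y$. Taking the infimum gives \eqref{eq:subsidy}.

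(b) Only a unique highest bidder can win, and the rule is anonymous. The perceived gain from winning rather than losing is $v^\chi(s_i)-v^\chi(t)$, which is positive exactly when $s_i>t$. So the truth is a best report, and its perceived utility is at least $-a\ge0$. A loser pays $a\le 0$, and by \eqref{eq:subsidy} a winner pays at most $v(t)\le v(s_i)$.
\end{proof}

The proof of (a) did not use Assumptions~\ref{as:zero} and~\ref{as:tie}, so it shows that admissible mechanisms satisfy both automatically.

\section{Revenue Maximization}\label{sec:revenue}

Let $F(\cdot\mid\s_{-i})$ be the conditional distribution function of $s_i$. Given $\s_{-i}$, put $r(\bar s)=0$ and
\[
r(t)=\min\{v^\chi(t),v(t)\}-v^\chi(t)F(t\mid\s_{-i})\qquad\text{for }s^*_{-i}\le t<\bar s.
\]
This function is continuous below $\bar s$ and has a non-positive left limit at $\bar s$, so it has a smallest maximizer on $[s^*_{-i},\bar s]$.

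\begin{theorem}[CEW, Theorem~16]\label{thm:rev}
Using this maximizer as the threshold, for each $\s_{-i}$, yields the highest expected revenue among admissible mechanisms.
\end{theorem}

\begin{proof}
Condition on $\s_{-i}$ and apply Lemma~\ref{lem:threshold}(a). If agent $i$ has a threshold $t<\bar s$, her expected payment is $a+v^\chi(t)(1-F(t\mid\s_{-i}))$. This is at most $r(t)$, with equality for $a=\min\{0,v(t)-v^\chi(t)\}$. Otherwise she loses almost surely and pays $a\le r(\bar s)$, with equality for $a=0$. By Lemma~\ref{lem:threshold}(b), one admissible mechanism attains $\max r$ for all $i$ and $\s_{-i}$ at once.
\end{proof}

\section{Welfare Maximization}\label{sec:welfare}

We prove the main theorem in Section~\ref{sec:npt}, identify the optimal mechanism in Section~\ref{sec:opt}, and bound its welfare in Section~\ref{sec:half}.

\subsection{Budget Balance Rules Out Positive Transfers}\label{sec:npt}

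\begin{theorem}[CEW, Theorem~22, without cursedness-monotonicity]\label{thm:npt}
An admissible mechanism is \epbb\ if and only if $p_i(0,\s_{-i})=0$ for all $i$ and $\s_{-i}$. In that case all payments are non-negative.
\end{theorem}

\begin{proof}
Assume \epbb, fix $i$ and $\s_{-i}$, and let $\z=(s^*_{-i},\s_{-i})$ be the profile at which $i$ ties with her highest rival. Nobody wins at $\z$ (Assumption~\ref{as:tie}), so \epir\ gives $p_j(\z)\le0$ for all $j$. These payments have a non-negative sum, so $p_i(\z)=0$. Agent $i$ also loses with the report $0$ (Assumption~\ref{as:zero}). Neither of the signals $0$ and $s^*_{-i}$ may gain by reporting the other, so $p_i(0,\s_{-i})=p_i(\z)=0$.

Conversely, if $p_i(0,\s_{-i})=0$, then an agent with signal $0$ gets utility $0$ from the truth. She may not gain by reporting $s_i$, so $p_i(\s)\ge x_i(\s)v_i^\chi(0,\s_{-i})\ge0$. Summing over $i$ gives \epbb.
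\end{proof}

Given the two standing assumptions, the only property of the values used here is non-negativity. In particular the proof covers $v_i(\s)=\max_j s_j$, which CEW also consider.

Ties have probability zero, so one may ask whether a proof should rely on them. Every proof must, because the theorem of CEW is false if ties are exempted from \epbb. To see this, take $n=3$ and $v_i(\s)=s_i$. Then $v_i^\chi=v_i$, and cursedness-monotonicity, which applies only when $v_i<v_i^\chi$ somewhere, holds vacuously. Run a second-price auction with no sale at ties, and pay each agent $i$ the rebate $\frac13\min_{j\ne i}s_j$ of \citet{bailey} and \citet{cavallo}. This mechanism is admissible and makes positive transfers. Yet whenever the highest signal is unique, each rebate is at most a third of the price, and there is no deficit.

\subsection{Optimal Mechanism}\label{sec:opt}

\begin{definition}[\MGVA; CEW]\label{def:mgva}
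Let
\[
\tau(\s_{-i})=\min\{t\in[s^*_{-i},\bar s]\ :\ v_i(t,\s_{-i})\ge w(t)\},
\]
with $\tau(\s_{-i})=\bar s$ if this closed set is empty. Agent $i$ wins if $s_i>\tau(\s_{-i})$, and then pays $v_i^\chi(\tau(\s_{-i}),\s_{-i})$. Losers pay nothing.
\end{definition}

This mechanism is admissible by Lemma~\ref{lem:threshold}(b) with $a=0$, and it is \epbb\ because its payments are non-negative.

\begin{proposition}\label{prop:opt}
For $\chi>0$, \MGVA\ has the highest welfare among admissible \epbb\ mechanisms.
\end{proposition}

\begin{proof}
Suppose agent $i$ wins at $\s$ in such a mechanism, and let $t\in[s^*_{-i},s_i]$ be her threshold. Theorem~\ref{thm:npt} gives $a=0$, so \eqref{eq:subsidy} gives $v(t)\ge w(t)$. Hence $\tau(\s_{-i})\le t\le s_i$. Outside the null event $s_i=\tau(\s_{-i})$, she therefore wins in \MGVA\ too. Values are non-negative, so the claim follows.
\end{proof}

\subsection{Approximate Efficiency}\label{sec:half}

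From now on the signals are i.i.d.\ with distribution function $F$, so that $w(t)=\E[v_i(t,\s_{-i})]$. We write $\SW$ for the welfare of \MGVA.

\begin{definition}[Concave-sum valuations; CEW]
The valuations are \emph{concave-sum} if $v_i(\s)=l\big(g(s_i)+\sum_{j\ne i}h(s_j)\big)$, where $g$ and $h$ are bounded and strictly increasing on $S$, and $l$ is concave and strictly increasing on the interval spanned by its possible arguments.
\end{definition}

To the right of that interval we extend $l$ by a constant, which keeps it concave and non-decreasing. As $n$ grows, $F$, $g$ and $h$ stay fixed, while $l$ may depend on $n$.

\begin{theorem}[CEW, Theorem~25, without single-crossing]\label{thm:half}
For concave-sum valuations,
\[
\liminf_{n\to\infty}\ \SW/\OPT\ \ge\ \tfrac12 .
\]
\end{theorem}

\begin{proof}
Put
\[
H=\sum_{j=1}^n h(s_j),\qquad c=\sup_{t,y\in S}|g(t)-h(y)|,\qquad B=l(\E H+c).
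\]
For every $i$ and $t$, the value $v_i(t,\s_{-i})$ is $l$ evaluated at a point within $c$ of $H$. In particular it is at most $l(H+c)$, whose expectation is at most $B$ by Jensen's inequality. Therefore
\[
\OPT\le B\qquad\text{and}\qquad w(t)\le B\quad\text{for all }t.
\]
On the event $H\ge\E H+2c$, the same observation gives $v_i(t,\s_{-i})\ge B$ for all $i$ and $t$. Since $B\ge w$, every threshold $\tau(\s_{-i})$ then equals $s^*_{-i}$. So the highest bidder, who is almost surely unique, wins, and her value is at least $B\ge\OPT$. Thus
\[
\SW\ \ge\ \OPT\cdot\Pr[H\ge\E H+2c]\ =\ \OPT\cdot\Pr\left[\frac{H-\E H}{\sigma\sqrt n}\ge\frac{2c}{\sigma\sqrt n}\right],
\]
where $\sigma^2=\operatorname{Var}h(s_1)\in(0,\infty)$. By the central limit theorem, the last probability tends to $\frac12$.
\end{proof}

The constant is tight. Take $v_i(\s)=s_i+\beta\sum_{j\ne i}s_j$ with $\beta\in(0,1]$, and let $m=\E s_1$. A sale requires $\sum_j s_j\ge(n-1)m$, an event whose probability tends to $\frac12$. Also $\max_i v_i(\s)/n\to\beta m$ in $L^1$. Together with the theorem, this gives $\SW/\OPT\to\frac12$.

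Theorem~25 of CEW is worded as saying that the ratio ``approaches'' $\frac12$. What their introduction states and their proof addresses is the lower bound, and equality can fail. For uniform signals on $[0,1]$ and $v_i(\s)=1-\exp(-2s_i-\sum_{j\ne i}s_j)$, the item is sold once the losers' signals average at least $-\ln(1-1/e)<\frac12$. By the law of large numbers, $\SW$ and $\OPT$ then both tend to $1$.

\section{Conclusion and Future Directions}

Budget balance excludes subsidies because any agent can tie with her highest rival, and at a tie the seller has no income. Masking keeps half of the welfare because, about half of the time, every agent's value reaches a single number that bounds both the na\"ive estimates and the expected first-best welfare.

The first argument shows that the obstacle to subsidies is the treatment of ties, and not the curse itself. If ties may be broken by lottery, rebates of the kind in Section~\ref{sec:npt} become affordable. For which valuations can they be used to protect cursed agents and obtain more welfare than \MGVA? We leave this question open.

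\appendix

\section{A Bound That Does Not Depend on $g$}

The argument of CEW passes through a bound for finite $n$ that does not involve $g$, whereas our constant $c$ does. This plays no role in their theorem. We include a direct proof of such a bound for readers who wish to let $g$ vary with $n$. Let $T=\max_i s_i$, $L=H-h(T)$ and $\lambda=\E h(s_1)$.

\begin{proposition}
Suppose the valuations are concave-sum and an agent with the highest signal always has the highest value, as under single-crossing. Then $\SW\ge\OPT\cdot\Pr[L\ge(n-1)\lambda]$.
\end{proposition}

\begin{proof}
Given $T=t$, the sum $L$ is distributed as $L_t=\sum_{j=1}^{n-1}h\big(F^{-1}(U_jF(t))\big)$, where the $U_j$ are independent and uniform on $[0,1]$. Since $L_t$ increases with $t$, the function $q(t)=\Pr[L_t\ge(n-1)\lambda]$ is non-decreasing, and $\E L_t\le\E L_{\bar s}=(n-1)\lambda$. With $\phi(t)=l(g(t)+(n-1)\lambda)$, Jensen's inequality gives $w\le\phi$ and $\OPT\le\E\phi(T)$.

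When $L\ge(n-1)\lambda$, the highest bidder $i$ has $v_i(t,\s_{-i})\ge\phi(t)\ge w(t)$ for all $t$. So she wins, with value at least $\phi(T)$. Hence
\[
\SW\ \ge\ \E[\phi(T)q(T)]\ \ge\ \E\phi(T)\cdot\E q(T)\ \ge\ \OPT\cdot\Pr[L\ge(n-1)\lambda].
\]
The middle step is Chebyshev's association inequality: take expectations in $(\phi(T)-\phi(T'))(q(T)-q(T'))\ge0$, where $T'$ is an independent copy of $T$.
\end{proof}

For $h\ge0$, this event contains the event $H\ge n\lambda+h(\bar s)$ used by CEW, so the bound is at least as strong as theirs.

\end{document}
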